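\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Fiber}{Fiber Lemma}
\newtheorem*{Hironaka}{Hironaka's Principalization Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}

\begin{document}

\title{Boundary complexes without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Payne's theorem that the boundary complex of a complex algebraic variety is well defined up to simple homotopy equivalence, including its filtered form. The proof uses Hironaka's principalization of ideals and the fiber lemma for finite posets, and needs neither weak factorization nor the minimal model program.
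\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A divisor $D$ with simple normal crossings on a smooth variety has a \emph{dual complex} $\Delta(D)$, with one $k$-simplex for each irreducible component of an intersection of $k+1$ components of $D$. When $D$ is the boundary of a compactification, this complex varies with the compactification, but Payne showed that its simple homotopy type does not \cite{Payne}. This note gives a simpler proof of his theorem.

Fix a complex variety $X$, which may be singular. Choose a proper birational morphism $\pi\colon \widetilde X \to X$ with $\widetilde X$ smooth. Then choose a smooth complete variety $X^+$ containing $\widetilde X$ as a dense open subset, such that $\partial X^+ = X^+ \smallsetminus \widetilde X$ is a divisor with simple normal crossings. We do not require $\pi$ to be an isomorphism over the smooth locus of $X$.

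\begin{theorem}[{\cite[Theorem~1.1]{Payne}}] \label{boundary}
Any two choices of $\pi$ and $X^+$ give simple homotopy equivalent complexes $\Delta(\partial X^+)$.
\end{theorem}

\noindent For ordinary homotopy type, such results go back to Danilov \cite{Danilov}, with later proofs and extensions by Stepanov \cite{Stepanov}, Thuillier \cite{Thuillier}, and Arapura, Bakhtary, and W{\l}odarczyk \cite{ABW}. Burke has recently attached a dual complex, defined up to homotopy, to every quasiprojective variety \cite{Burke}. The proofs known to us for \emph{simple} homotopy type rely on deeper birational geometry. Payne uses the weak factorization theorem \cite{AKMW, Wlodarczyk} together with Stepanov's case-by-case description of a blowup, and Harper's version for stacks also uses weak factorization \cite{Harper}. De Fernex, Koll\'ar, and Xu compare a quasiprojective dlt pair with a projective log resolution by running the minimal model program \cite[Theorem~3]{dFKX}.

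We prove the theorem in its general, filtered form. Fix closed subsets $Y_1 \subset \cdots \subset Y_s$ of $X$. Require, in addition, that each $E_i = \pi^{-1}(Y_i)$ be a divisor with simple normal crossings in $\widetilde X$, and that $E_s \cup \partial X^+$ be one in $X^+$.

\begin{theorem}[{\cite[Theorem~1.4]{Payne}}] \label{filtered}
Let $0 \leq r \leq s$. Any two such choices of $\pi$ and $X^+$ give simple homotopy equivalent filtered complexes
\[
\Delta(E_1) \subset \cdots \subset \Delta(E_r) \subset \Delta(E_{r+1} \cup \partial X^+) \subset \cdots \subset \Delta(E_s \cup \partial X^+).
\]
\end{theorem}

\noindent Taking $r = 0$, $s = 1$, and $Y_1 = \emptyset$ gives Theorem~\ref{boundary}. Taking $r = s = 1$ gives the corresponding statement for resolution complexes.

The idea is to work over one point at a time. Given a proper birational morphism $f$ of simple normal crossings pairs, consider the simplices upstairs whose strata meet a single fiber of $f$. If these local complexes are all contractible, then the fiber lemma shows that $f$ induces a simple homotopy equivalence. For a smooth blowup, the fiber is a projective space and the local complex is a cone. For a general $f$, Hironaka's theorem exhibits the local complex as a homotopy retract of a contractible complex. Passing to a retract loses control of Whitehead torsion, but it does preserve contractibility. It is therefore enough to \emph{dominate} $f$ by a sequence of blowups, and we never have to \emph{factor} it.

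\begin{remark}
The ingredients are not new. Induced maps of dual complexes are standard, as is the device of dominating a morphism twice by sequences of blowups; we believe that, in this context, both go back to Danilov. The fiber lemma is due to McCord and Quillen \cite{McCord, Quillen}, and its refinement to simple homotopy, with the proof recalled below, is due to Barmak \cite{Barmak}. Our contribution is to combine them pointwise. This replaces weak factorization, the case analysis of blowups, the discrete Morse flows, and the reduction to a common discriminant in \cite[Section~5]{Payne}. Principalization is already used there.
\end{remark}

\subsection{Notation} Varieties are separated, irreducible, and defined over $\C$, and points are closed points. Divisors and their preimages are treated as reduced closed subsets, and may be empty. Posets are finite, and maps of posets preserve order. Topological statements about a poset refer to its order complex. We use no result from \cite{Payne}.

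\section{Dual complexes and posets of strata} \label{strata}

A \emph{pair} $(V,D)$ is a smooth variety $V$ with a simple normal crossings divisor $D$. For a nonempty set $J$ of components of $D$, let $D_J$ be their intersection. It is smooth, so its irreducible components are disjoint. These are the \emph{strata} of $D$. The components of $D$ that contain a given component of $D_J$ are exactly the members of $J$.

Let $P(D)$ be the set of strata, ordered by inclusion. It is opposite to the face poset of $\Delta(D)$, so its order complex is the barycentric subdivision of $\Delta(D)$. If $U \subset V$ is open, then intersection with $U$ identifies the poset of strata that meet $U$ with $P(D \cap U)$.

Every irreducible closed subset $S \subset D$ lies in a smallest stratum $\langle S \rangle$. Namely, let $J$ be the set of all components of $D$ containing $S$, and take the component of $D_J$ that contains $S$. Hence a proper morphism $f\colon V' \to V$ between pairs $(V',D')$ and $(V,D)$, with $f(D') \subset D$, induces a map of posets
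\[
f_*\colon P(D') \to P(D), \qquad Z \mapsto \langle f(Z) \rangle.
\]
For two composable morphisms we have $(fg)_*(Z) \subset f_*g_*(Z)$ for all $Z$. Pointwise comparable maps of posets are homotopic \cite[1.3]{Quillen}, so
\begin{equation} \label{functorial}
(fg)_* \simeq f_* g_*.
\end{equation}

\begin{definition}
A \emph{modification} $f\colon (V',D') \to (V,D)$ of pairs is a proper birational morphism with $f^{-1}(D) = D'$. Its \emph{local poset} at a point $x \in D$ is
\[
P_x(f) = \{ Z \in P(D') : x \in f(Z) \}.
\]
\end{definition}

The blowup of $V$ along a smooth irreducible subvariety $C$ is \emph{admissible} for $D$ if, near each point of $C$, there are local coordinates in which $C$ is a coordinate subspace and the components of $D$ are coordinate hyperplanes. The preimage of $D$ then has simple normal crossings, so the blowup is a modification. An \emph{admissible sequence} is a finite composition of blowups, each admissible for the preimage of $D$.

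\begin{lemma} \label{cone}
The local posets of an admissible blowup are contractible.
\end{lemma}

\begin{proof}
Let $f\colon (V',D') \to (V,D)$ be the blowup along $C$, and let $x \in D$. The fiber $L = f^{-1}(x)$ is a projective space, and each component of $D'$ meets it in a linear subspace, possibly empty. This is clear if $x \notin C$, when $L$ is a point. Otherwise, choose coordinates at $x$ as above, with $C = \{t_1 = \cdots = t_k = 0\}$, so that $L = \P^{k-1}$. The strict transform of $\{t_j = 0\}$ meets $L$ in a coordinate hyperplane if $j \leq k$ and contains $L$ if $j > k$, and the exceptional divisor contains $L$.

Thus each $L \cap D'_J$ is linear, and when it is nonempty it lies in a single component of $D'_J$. So $P_x(f)$ is opposite to the face poset of the simplicial complex
\[
\{ J : L \cap D'_J \neq \emptyset \}.
\]
Since $L$ is irreducible and lies in $D'$, some component of $D'$ contains $L$. This component can be added to any face, so the complex is a cone.
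\end{proof}

\begin{example}
Let $D = \{t_1t_2 = 0\}$ in $\C^3$, and blow up the curve $C = \{t_1 = 0,\ t_2 = t_3^2 - 1\}$. Here $\Delta(D)$ is an edge, while $\Delta(D')$ consists of two triangles glued along two edges and is not simplicial. Localizing separates the triangles. Over each of the points $(0,0,\pm 1)$ one sees a single triangle, and over any other point of $D$ one sees an edge or a vertex.
\end{example}

\section{Basics of simple homotopy} \label{simple}

We call a map \emph{simple} if it is a simple homotopy equivalence, and refer to \cite{Cohen} for the following standard facts. A map homotopic to a simple map is simple. If two of $\phi$, $\psi$, and $\phi\psi$ are simple, then so is the third. Subdivision preserves the simple homotopy type of a complex and of each subcomplex, so we may work with $P(D)$ in place of $\Delta(D)$. Finally, if a vertex of a finite simplicial complex has contractible link, then the inclusion of the complement of its open star is simple \cite[(20.1)]{Cohen}.

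As in \cite[Section~5]{Payne}, a simple homotopy equivalence of filtered complexes is a filtered map that is simple on each term of the filtration. Such a map has a filtered homotopy inverse, built one term at a time by the homotopy extension and lifting property \cite[Chapter~10, \S 3]{May}, and this inverse is again simple on each term. So we have an equivalence relation on filtered complexes.

\begin{Fiber}[{\cite[Theorem~1.2]{Barmak}}]
Let $\phi\colon P \to Q$ be a map of posets. If $\{p \in P : \phi(p) \geq q\}$ is contractible for every $q \in Q$, then $\phi$ is simple.
\end{Fiber}

\begin{proof}
The link of an element of a poset is the join of the part above it with the part below it. So the element can be deleted by a simple homotopy equivalence whenever either part is contractible.

Extend the orders on $P$ and $Q$ to $B = P \sqcup Q$ by declaring $q < p$ when $q \leq \phi(p)$. Delete the elements of $Q$ from $B$, from the top down. When $q$ is deleted, the part above it is $\{p : \phi(p) \geq q\}$, so the inclusion $P \hookrightarrow B$ is simple. Alternatively, delete the elements of $P$ from the bottom up. When $p$ is deleted, the part below it has greatest element $\phi(p)$, so $Q \hookrightarrow B$ is simple as well. Since $\phi(p) < p$ in $B$, the first inclusion is homotopic to $\phi$ followed by the second. Hence $\phi$ is simple.
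\end{proof}

\section{Simple homotopy equivalences from principalization} \label{proofs}

We first show that simplicity of $f_*$ can be checked at points.

\begin{lemma} \label{criterion}
Let $f\colon (V',D') \to (V,D)$ be a modification. If $P_x(f)$ is contractible for every $x \in D$, then $f_*$ is simple.
\end{lemma}

\begin{proof}
Let $Q$ consist of the strata of $D$ and the images of the strata of $D'$. This is a finite set of irreducible closed subsets of $D$, which we order by inclusion. Then $f_*$ factors as
\[
P(D') \xrightarrow{\ a\ } Q \xrightarrow{\ b\ } P(D), \qquad a(Z) = f(Z), \quad b(S) = \langle S \rangle.
\]
Given $S \in Q$, choose a point $x \in S$ outside the finitely many closed sets $f(Z)$ that do not contain $S$. Then $\{Z : a(Z) \supset S\} = P_x(f)$, so $a$ is simple by the Fiber Lemma. The same lemma applies to the inclusion $P(D) \hookrightarrow Q$, because $\langle S \rangle$ is the least stratum containing $S$. Since $b$ is a left inverse to this inclusion, $b$ is simple too.
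\end{proof}

Our one substantial tool from birational geometry is the following theorem \cite{Hironaka}; see \cite[Theorem~3.26]{Kollar}.

\begin{Hironaka}
For any pair $(V,D)$ and any nonzero coherent ideal $\cI \subset \cO_V$, there is an admissible sequence $V' \to V$ such that $\cI\cO_{V'}$ is invertible.
\end{Hironaka}

\noindent We need only its familiar consequence on elimination of indeterminacy.

\begin{lemma} \label{dominate}
Let $(V,D)$ be a pair, and let $T \to V$ be a proper birational morphism from a variety. Then some admissible sequence $V' \to V$ factors through $T$.
\end{lemma}

\begin{proof}
By Chow's lemma \cite[Exercise~II.4.10]{Hartshorne}, we may assume that $T$ is closed in $V \times \P^N$. Write the resulting rational map $V \dashrightarrow \P^N$ using rational functions $u_0, \ldots, u_N$. Since $V$ is smooth, these are sections of $\cO_V(A)$ for some Cartier divisor $A$. Principalize their base ideal. On $V'$ the sections generate an invertible sheaf, and so define a morphism $V' \to V \times \P^N$. Its image lies in $T$, because this holds generically.
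\end{proof}

\begin{proposition} \label{key}
For every modification $f\colon (V',D') \to (V,D)$, the local posets are contractible and $f_*$ is simple.
\end{proposition}

\begin{proof}
By Lemma~\ref{criterion}, it suffices to show that $P_x(f)$ is contractible for each $x \in D$. Remove from $V$ all strata of $D$ and all images of strata of $D'$ that do not contain $x$, and restrict $f$ over the remaining open set. Now $P_x(f) = P(D')$. Also $P(D)$ has least element $\langle x \rangle$, so it is contractible.

Apply Lemma~\ref{dominate} to $f$, and then to the resulting morphism $g$, to obtain modifications
\[
(V''',D''') \xrightarrow{\ h\ } (V'',D'') \xrightarrow{\ g\ } (V',D') \xrightarrow{\ f\ } (V,D)
\]
such that $fg$ and $gh$ are admissible sequences. By Lemmas~\ref{cone} and \ref{criterion} and by \eqref{functorial}, every admissible sequence induces a homotopy equivalence. Applied to $fg$, this shows that $P(D'')$ is contractible. Applied to $gh$, it shows that the composite
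\[
P(D''') \xrightarrow{\ h_*\ } P(D'') \xrightarrow{\ g_*\ } P(D')
\]
is a homotopy equivalence. It factors through a contractible space, so $P(D')$ is contractible.
\end{proof}

It remains to dominate two given choices by a third, and to keep track of the filtration.

\begin{proof}[Proof of Theorem~\ref{filtered}]
Let $(\pi_j\colon \widetilde X_j \to X,\ X_j^+)$, for $j = 1,2$, be two choices. Apply Lemma~\ref{dominate} to the closure of the graph of $X_1^+ \dashrightarrow X_2^+$. This gives a sequence $f_1\colon W \to X_1^+$, admissible for $\pi_1^{-1}(Y_s) \cup \partial X_1^+$, such that the induced map $f_2\colon W \to X_2^+$ is a morphism.

The open sets $U_j = f_j^{-1}(\widetilde X_j)$ are proper over $X$, and their maps to $X$ agree on the overlap. So they glue to a separated morphism $U_1 \cup U_2 \to X$, and properness makes each $U_j$ closed in $U_1 \cup U_2$. As $W$ is irreducible, $U_1 = U_2$. Call this set $U$, let $\partial W$ be its complement, and let $E_i' \subset U$ be the preimage of $Y_i$. The sets $\partial W$, $E_i'$, and $E_i' \cup \partial W$ are divisors with simple normal crossings, because $f_1$ is admissible. Thus $(U \to X,\ W)$ is a third choice, and it suffices to compare it with each of the first two. Fix $j$ and drop it from the notation.

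Define a chain of divisors in $X^+$ by
\[
F_i = \overline{E_i} \quad \text{for } i \leq r, \qquad F_i = E_i \cup \partial X^+ \quad \text{for } i > r,
\]
and define $F_i'$ in $W$ in the same way. For $i \leq r$, the divisor $F_i$ is a union of components of $E_s \cup \partial X^+$, none of them in the boundary, so all of its strata meet $\widetilde X$. Hence $P(F_i) = P(E_i)$, and likewise $P(F_i') = P(E_i')$. The filtered complexes to be compared are therefore the chains $P(F_\bullet')$ and $P(F_\bullet)$.

Since $f(F_i') \subset F_i$, the morphism $f$ induces maps
\[
c_i\colon P(F_i') \to P(F_i).
\]
For $i > r$, the map $c_i$ comes from the modification $(W,F_i') \to (X^+,F_i)$. For $i \leq r$, under the identifications above, it comes from the modification $(U,E_i') \to (\widetilde X,E_i)$. So every $c_i$ is simple, by Proposition~\ref{key}. Moreover, for $k \leq i$, every stratum of $F_k$ is a stratum of $F_i$, and hence
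\begin{equation} \label{compare}
c_i(Z) \subset c_k(Z) \qquad \text{for all } Z \in P(F_k').
\end{equation}

For $Z \in P(F_s')$, let $i(Z)$ be the least $i$ with $Z \in P(F_i')$, and set
\[
\phi(Z) = c_{i(Z)}(Z).
\]
If $Z \subset Z'$, then $i(Z') \leq i(Z)$, because each $\Delta(F_i')$ is a subcomplex. So \eqref{compare} gives $\phi(Z) \subset c_{i(Z)}(Z') \subset \phi(Z')$, and $\phi$ is a map of posets. It carries $P(F_i')$ into $P(F_i)$. By \eqref{compare}, its restriction to $P(F_i')$ is pointwise comparable to $c_i$, hence homotopic to $c_i$, and hence simple. Thus $\phi$ is a simple homotopy equivalence of filtered complexes.
\end{proof}

\begin{thebibliography}{AKMW02}

\bibitem[AKMW02]{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[ABW13]{ABW}
D.~Arapura, P.~Bakhtary, and J.~W{\l}odarczyk, \emph{Weights on cohomology, invariants of singularities, and dual complexes}, Math. Ann. \textbf{357} (2013), 513--550.

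\bibitem[Bar11]{Barmak}
J.~A. Barmak, \emph{On Quillen's Theorem A for posets}, J. Combin. Theory Ser. A \textbf{118} (2011), 2445--2453. Numbering as in arXiv:1005.0538.

\bibitem[Bur26]{Burke}
A.~Burke, \emph{The dual complex and RC-invariant functors}, arXiv:2610.30608, 2026.

\bibitem[Coh73]{Cohen}
M.~M. Cohen, \emph{A course in simple-homotopy theory}, Graduate Texts in Mathematics, vol.~10, Springer, 1973.

\bibitem[Dan75]{Danilov}
V.~I. Danilov, \emph{Polyhedra of schemes and algebraic varieties}, Math. USSR-Sb. \textbf{26} (1975), 137--149.

\bibitem[dFKX17]{dFKX}
T.~de Fernex, J.~Koll\'ar, and C.~Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 103--129.

\bibitem[Har17]{Harper}
A.~Harper, \emph{Factorization for stacks and boundary complexes}, arXiv:1706.07999, 2017.

\bibitem[Har77]{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

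\bibitem[Hir64]{Hironaka}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem[Kol07]{Kollar}
J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Annals of Mathematics Studies, vol.~166, Princeton University Press, 2007.

\bibitem[May99]{May}
J.~P. May, \emph{A concise course in algebraic topology}, University of Chicago Press, 1999.

\bibitem[McC66]{McCord}
M.~C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966), 465--474.

\bibitem[Pay13]{Payne}
S.~Payne, \emph{Boundary complexes and weight filtrations}, Michigan Math. J. \textbf{62} (2013), 293--322. Numbering as in arXiv:1109.4286.

\bibitem[Qui78]{Quillen}
D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

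\bibitem[Ste05]{Stepanov}
D.~A. Stepanov, \emph{A note on the dual complex associated to a resolution of singularities}, arXiv:math/0509588, 2005.

\bibitem[Thu07]{Thuillier}
A.~Thuillier, \emph{G\'eom\'etrie toro\"{\i}dale et g\'eom\'etrie analytique non archim\'edienne. Application au type d'homotopie de certains sch\'emas formels}, Manuscripta Math. \textbf{123} (2007), 381--451.

\bibitem[W{\l}o03]{Wlodarczyk}
J.~W{\l}odarczyk, \emph{Toroidal varieties and the weak factorization theorem}, Invent. Math. \textbf{154} (2003), 223--331.

\end{thebibliography}

\end{document}
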